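\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{proposition}[teo]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rb}{\bar{\rho}}
\newcommand{\tw}{\tilde{\omega}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cris}{\mathrm{cr}}

\begin{document}

\title{\bf Serre's conjecture in odd level without residually reducible lifting theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Serre's modularity conjecture in odd characteristic, for odd level and arbitrary weight. It applies a single modularity lifting theorem, that of Kisin, and always under the Taylor--Wiles hypothesis. It needs neither the residually reducible theorems of Skinner--Wiles and Pan, nor good-dihedral primes, nor an induction on the weight. A wildly ramified type at $3$ keeps the residual representations irreducible while the level is removed. Congruences in characteristics $7$, $3$, $7$ and $5$ then lead to Schoof's theorems on abelian varieties with good reduction outside $15$.
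\end{abstract}

\section{Introduction}

Let $p$ be an odd prime and let $\rb\colon G_\Q\to\GL_2(\overline{\F}_p)$ be continuous, odd and irreducible. Serre [Se] attached to $\rb$ a level $N(\rb)$ and a weight $k(\rb)$, and conjectured that $\rb$ comes from a cusp form of that level and weight. The case where $N(\rb)$ is odd is the main theorem of Dieulefait's paper [Di3], in which $p$ is likewise odd throughout. The whole conjecture was proved by Khare and Wintenberger ([KW2], [KW3]). Here we give a simpler proof of the theorem of [Di3], stated below as Theorem \ref{main}.

We keep the method of these papers. One lifts $\rb$, places the lift in a compatible system, reduces the system in another characteristic, and repeats. Modularity lifting theorems then carry modularity back along the chain. Each prime can be removed from the level by taking a crystalline lift in that characteristic, as proposed in [KW1]. The difficulty is that a residual representation in the chain may be reducible, or may become so over $\Q(\zeta_p)$.

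In [KW2] and [Di3] this difficulty is postponed by adding a very large ``good-dihedral'' prime to the level. It returns when that prime is removed, and is then overcome with the theorems of Skinner and Wiles and Khare's induction on the weight [Kh]. The simplest earlier proof that we know is that of Dieulefait and Pacetti [DP]. It has no induction on the weight. It still uses the good-dihedral prime and the residually reducible theorem of [SW], and in addition it uses the residually reducible theorem of Pan [Pan].

We construct a chain in which the difficulty never occurs. This rests on two observations.

\begin{itemize}
\item[--] No auxiliary prime is needed. In characteristic $p$ one can always choose a lift whose type at $p$ is wildly ramified and irreducible. This type survives every congruence in another odd characteristic, and forces the Taylor--Wiles hypothesis there. We put such a type at $3$ and remove all other primes from the level.

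\item[--] The wild type can itself be removed safely. We pass to a system of \emph{odd} weight $k$ whose Frobenius eigenvalues at $7$ are $\alpha$ and $7\alpha$, with $\alpha^2=7^{k-2}$. Since $3$ splits in $\Q(\sqrt7)$, we can reduce at a prime above $3$ where $\alpha\equiv-1$. A reducible reduction would have $\alpha\equiv1$.
\end{itemize}

What remains is a mod $3$ representation of level dividing $7$. Two more congruences take it to the theorems of Schoof [Sc] that also serve as base cases in [Di3]. In these two congruences reducibility is excluded by Ribet's lemma, because $\Q(\zeta_5)$ and $\Q(\zeta_7)$ have class number one.

Several ideas are borrowed. The use of a locally irreducible type to control residual images is due to Khare and Wintenberger. Galois conjugation of compatible systems was used, for weight reduction, in [Di2]. The change of type at $7$ in Section 6 is one step of the procedure of [Kh]. In Section 3 we pass from weight two to arbitrary weight by means of a type containing all Serre weights; this argument appears in Hu--Pa\v{s}k\=unas [HP], and prescribed lifts are studied much more generally in [EGPZ]. Our contribution is the chain of congruences, and in particular the two observations above.

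\medskip
\noindent Remark: The results that we quote do not depend on Serre's conjecture. The main theorems of [Ki3] and [Tu] are stated without a residual modularity hypothesis, by appeal to [KW2]. We use only the underlying conditional statement, as does [DP].

\section{Preliminary results}

We write $D_q\supset I_q\supset P_q$ for the decomposition, inertia and wild inertia groups at $q$. In residual characteristic $p$, the symbols $\chi$, $\omega$ and $\tw$ denote the $p$-adic cyclotomic character (of Hodge--Tate weight $1$), its reduction, and the Teichm\"uller lift of $\omega$. Residual characteristics are always odd, and two-dimensional representations of $G_\Q$ are always continuous and odd.

\medskip
\noindent$\bullet$ {\bf Large residual representations.}
We call a mod $p$ representation $\rb$ \emph{large} if its restriction to $G_{\Q(\zeta_p)}$ is irreducible over $\overline{\F}_p$. Twisting preserves largeness and modularity, and some twist of $\rb$ by a power of $\omega$ has $2\le k(\rb)\le p+1$. If $\rb(I_q)$ is unipotent for all $q\ne p$, then $\det\rb=\omega^{k(\rb)-1}$, so $k(\rb)$ is even.

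\begin{lemma}\label{dihedral}
Let $\rb$ be an irreducible mod $p$ representation.
\begin{itemize}
\item[(a)] If $\rb$ is not large, it is modular.
\item[(b)] If $p\in\{3,5,7\}$ and $\rb(I_q)$ is unipotent for all $q\neq p$, then $\rb$ is large.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\rb$ is not large. Its restriction to $G_{\Q(\zeta_p)}$ is a sum of two characters. They are distinct, since otherwise the image of $\rb$ would be cyclic modulo scalars. Hence $\rb$ is induced from a character $\phi$ of the quadratic subfield $K$ of $\Q(\zeta_p)$. Inducing the Teichm\"uller lift of $\phi$ gives an odd dihedral Artin representation. This comes from a theta series of weight one, which is congruent to an eigenform of weight at least two [DS, \S6]. This proves (a).

Assume moreover the hypotheses of (b). The image of $\rb$ has order prime to $p$, so $\rb$ is unramified outside $p$ and $\rb(I_p)$ is cyclic. Choose $s\in I_p$ outside $G_K$. Then $\phi$ and $\phi^s$ agree on $I_p\cap G_K$, so $\phi/\phi^s$ is unramified at all finite places. The fields $\Q(\sqrt{-3})$, $\Q(\sqrt5)$ and $\Q(\sqrt{-7})$ have narrow class number one. Thus $\phi=\phi^s$, which contradicts irreducibility.
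\end{proof}

\noindent$\bullet$ {\bf Compatible systems.}
A $p$-adic representation of $G_\Q$ has \emph{weight} $k\ge2$ if it is finitely ramified and de Rham with Hodge--Tate weights $\{0,k-1\}$. A \emph{system} of weight $k$ consists of the following data.
\begin{itemize}
\item[--] For each prime $\ell$ and each embedding $\iota\colon\overline{\Q}\to\overline{\Q}_\ell$, an irreducible representation $\rho_\iota\colon G_\Q\to\GL_2(\overline{\Q}_\ell)$ of weight $k$.
\item[--] For each prime $q$, a Weil--Deligne representation $r_q$ over $\overline{\Q}$, unramified for almost all $q$.
\end{itemize}
We require that $\iota r_q$ be the Frobenius-semisimplified Weil--Deligne representation of $\rho_\iota|_{D_q}$ for all $\iota$ and $q$, including $q=\ell$.

The \emph{reductions} of the system are the semisimplified reductions $\rb_\iota$. The \emph{type} at $q$ is the restriction of the Weil--Deligne representation to $I_q$, with the monodromy operator forgotten. The system is \emph{semistable} at $q$ if this type is trivial. In that case $\rho_\iota(I_q)$ is unipotent for $\ell\ne q$.

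\begin{teo}\label{systems}
Every lift of weight $k\geq 2$ of a large representation belongs to a system. If $k=2$, there is a non-zero abelian variety $A/\Q$ such that each $V_\ell(A)\otimes\overline{\Q}_\ell$ is a direct sum of members of this system.
\end{teo}

Both assertions are known consequences of Taylor's potential modularity ([Ta1], [Ta2]). For the first, see [Di1] and [DP, Theorem 1.11]. Compatibility at $q=\ell$ needs no residual hypothesis, because it holds for all Hilbert newforms of weight at least two [Sk].

For the second, see [Sn, Corollary 1.1.2 and \S9]; the extra hypothesis made there for $p=5$ always holds over $\Q$. We recall the reason. The system becomes modular over a totally real Galois field, and hence, by solvable descent, over the fixed field of a Sylow $2$-subgroup. That field has odd degree, so over it the system occurs in the Jacobian of a Shimura curve. By Faltings' theorem one can take for $A$ a simple factor of the Weil restriction of this Jacobian.

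\medskip
\noindent$\bullet$ {\bf Minimal lifts.}
We need only the following properties of a lift $\rho$ that is \emph{minimal} at $q\ne p$. If $\rb(I_q)$ is trivial, or unipotent, then so is $\rho(I_q)$. Moreover $\det\rho|_{I_q}$ is the Teichm\"uller lift of $\det\rb|_{I_q}$. A minimal lift is one that is minimal at every $q\ne p$.

\begin{teo}[{[KW2, Theorem 5.1], proved in [KW3]}]\label{KW}
Let $\rb$ be a large mod $p$ representation with $k=k(\rb)\le p+1$.
\begin{itemize}
\item[(a)] It has a minimal lift of weight $k$ that is crystalline at $p$.
\item[(b)] It has a minimal lift of weight $2$ with type $\tw^{k-2}\oplus1$ at $p$.
\item[(c)] Let $q\equiv1\pmod p$ be a prime with $\rb(I_q)$ unipotent and non-trivial. Then $\rb$ has a lift as in (b), except that its type at $q$ is $\eta\oplus1$ with $\eta$ of order $p$.
\end{itemize}
\end{teo}

\noindent$\bullet$ {\bf Reductions in small weight.}

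\begin{teo}[{[BLZ]; [Sa, Theorem 6.11]}]\label{local}
Let $V$ be a two-dimensional representation of $D_p$ over $\overline{\Q}_p$ with Hodge--Tate weights $\{0,k-1\}$. Assume that either
\begin{itemize}
\item[(a)] $V$ is crystalline and $2\le k\le p+1$, or
\item[(b)] $k=2$ and $V$ is potentially crystalline of type $\tw^i\oplus1$, with $1\le i\le p-2$.
\end{itemize}
If $V$ is irreducible, so is its reduction. In case (b), the reduction of any lattice in $V$ has Serre weight $i+2$ or $p+1-i$ after a twist by a power of $\omega$.
\end{teo}

\noindent$\bullet$ {\bf The base case.}

\begin{teo}[{Schoof [Sc]}]\label{schoof}
Every semistable abelian variety over $\Q$ with good reduction outside $\{3,5\}$ is isogenous to a power of $J_0(15)$. There is no non-zero semistable abelian variety over $\Q(\sqrt5)$ with good reduction outside $3$.
\end{teo}

\begin{lemma}\label{base}
Let $p\in\{3,5\}$. Let $\rb$ be a large mod $p$ representation unramified outside $\{3,p\}$, with $\rb(I_3)$ unipotent if $p=5$. Then $\rb$ is modular.
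\end{lemma}

\begin{proof}
Twist so that $k(\rb)\le p+1$; this weight is even. Theorem \ref{KW}(b) gives a system of weight $2$ that is unramified outside $\{3,5\}$ and semistable at $3$. Its type at $5$ is either trivial or $\eta\oplus1$, where $\eta$ is the quadratic character of $\Q(\sqrt5)$. Let $A$ be the abelian variety of Theorem \ref{systems}, and apply the criteria of N\'eron--Ogg--Shafarevich and Grothendieck. In the second case $A$ would be semistable over $\Q(\sqrt5)$ with good reduction outside $3$, which is impossible. So $A$ is semistable over $\Q$, and hence isogenous to a power of $J_0(15)$.
\end{proof}

\section{Kisin's theorem and two special lifts}

The only modularity lifting theorem that we apply is due to Kisin [Ki3]. Its local restrictions were removed in [Pas], [HT] and [Tu]. We quote it from [DP, Theorem 1.4].

\begin{teo}\label{kisin}
If $\rb$ is large and modular, every lift of $\rb$ of weight $k\ge2$ is modular.
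\end{teo}

Hence, if one large reduction of a system is modular, all of them are. We say that two large representations are \emph{linked} if one can pass between them by finitely many moves of two kinds: twisting, and replacing a large reduction of a system by another large reduction of the same system. \emph{A representation linked to a modular one is modular.}

\subsection{Two special lifts}

Let $g$ be an odd prime. Consider a two-dimensional representation of $I_g$ over an algebraically closed field of characteristic different from $g$. We call it \emph{wild dihedral} if its restriction to $P_g$ is the sum of two distinct characters that are conjugate under $I_g$. Such a representation is irreducible, because $I_g$ exchanges the only two $P_g$-stable lines.

Fix a large mod $p$ representation $\rb$. Let $S$ consist of $p$ and the primes where $\rb$ ramifies. For $k\ge2$, let $\varepsilon_k$ be the Teichm\"uller lift of $\omega^{1-k}\det\rb$, and put $\psi_k=\varepsilon_k\chi^{k-1}$.

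\begin{proposition}\label{lifts}
There are lifts of $\rb$ of weight $k$ and determinant $\psi_k$, unramified outside $S$, of each of the following kinds.
\begin{itemize}
\item[(i)] For every $k\ge2$, a lift whose type at $p$ is wild dihedral.
\item[(ii)] For some $k\ge2$, a lift that is semistable at $p$, and whose two Frobenius eigenvalues at $p$ have ratio $p$.
\end{itemize}
\end{proposition}

We first recall the two results from which this follows. Let $\cO$ be a sufficiently large coefficient ring, with uniformizer $\varpi$. Let $\tau$ be a type with $\det\tau=\varepsilon_k|_{I_p}$. Kisin [Ki2] constructed a reduced $\cO$-flat space $X(k,\tau)$ of framed potentially semistable lifts of $\rb|_{D_p}$ with weight $k$, type $\tau$ and determinant $\psi_k$. He also constructed its potentially crystalline subspace $X^{\cris}(k,\tau)$. Each is empty or of pure relative dimension $4$. All their special fibres lie in one scheme, that of the characteristic $p$ lifts of $\rb|_{D_p}$ with determinant $\det\rb$.

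Write $\det\rb|_{I_p}=\omega^{a+1}$. Let $W$ be the set of irreducible $\overline{\F}_p$-representations of $\GL_2(\F_p)$ with central character $z\mapsto z^a$. For a representation $M$ of $\GL_2(\Z_p)$, let $m_\sigma(M)$ be the multiplicity of $\sigma\in W$ in its reduction. Let $\sigma(\tau)$ and $\sigma^{\cris}(\tau)$ be the representations of $\GL_2(\Z_p)$ attached to $\tau$ in [He]. For the trivial type they are the Steinberg representation of $\GL_2(\F_p)$ and the trivial representation, respectively.

\medskip
\noindent{\bf (A) The Breuil--M\'ezard formula} ([Tu, Theorem 1.2 and Remark 1.3], in the formulation of [EG]). There are effective cycles $C_\sigma$, for $\sigma\in W$, depending only on $\rb|_{D_p}$, such that the special fibre of $X(k,\tau)$ has cycle
$$\sum_{\sigma\in W} m_\sigma\bigl(\sigma(\tau)\otimes\Sym^{k-2}\bigr)\,C_\sigma .$$
The same holds for $X^{\cris}(k,\tau)$, with $\sigma^{\cris}(\tau)$ in place of $\sigma(\tau)$.

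This formula is the local result behind Theorem \ref{kisin}. The $C_\sigma$ are the special fibres of the crystalline spaces of small weight, so by Theorem \ref{KW}(a) they are not all zero.

\medskip
\noindent{\bf (B) Global deformation rings.} Let $Y_p$ be an irreducible component of $X(k,\tau)$. For $q\in S\setminus\{p\}$, let $Y_q$ be an irreducible component of the reduced $\cO$-flat space of framed lifts of $\rb|_{D_q}$ with determinant $\psi_k$. (This space contains a twist of a minimal lift, so it is not empty.) Let $R(Y)$ be the universal ring for deformations of $\rb$ that have determinant $\psi_k$, are unramified outside $S$, and lie on $Y_q$ for every $q\in S$. Then $\dim R(Y)\ge1$, and if $k=2$ the ring $R(Y)$ is finite over $\cO$.

For the dimension see [Ki1, \S4] or [KW3, \S4]. The finiteness comes from potential modularity, by the method of [KW3, \S10] and [Ge, \S3.1]. In this generality it is in [Sn, \S6] and [EGPZ, Proposition 4.1.2].

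\begin{proof}[Proof of Proposition \ref{lifts}]
\emph{Step 1: a wild type containing every weight in $W$.}
Let $L=\Q_p(\sqrt p)$, with maximal ideal $\mathfrak p$. Let $\theta$ be a character of $L^\times$ that is trivial on $1+\mathfrak p^2$ but not on $1+\mathfrak p$. The non-trivial automorphism of $L$ is induced by an element of $I_p$, and it inverts $(1+\mathfrak p)/(1+\mathfrak p^2)$. So $\tau_k=(\Ind_L^{\Q_p}\theta)|_{I_p}$ is wild dihedral. Its determinant is tame, and we choose $\theta|_{\mu_{p-1}}$ so that $\det\tau_k=\varepsilon_k|_{I_p}$.

The representation $\sigma(\tau_k)$ is induced from a character of $\Z_p^\times J$, where $J$ is the pro-$p$ Iwahori subgroup ([BH, \S19], [He]). This character is trivial on $J$ modulo $\varpi$. Let $Z$ be the centre of $\GL_2(\F_p)$ and $U$ its upper unipotent subgroup. It follows that the reduction of $\sigma(\tau_k)\otimes\Sym^{k-2}$ has the same constituents as $k-1$ copies of
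$$\Ind_{ZU}^{\GL_2(\F_p)}(z\mapsto z^a).$$
Every $\sigma\in W$ has a non-zero $U$-fixed vector, and so is a quotient of this induced representation. By (A), the special fibre of $X(k,\tau_k)$ contains the support of every $C_\sigma$. In particular $X(k,\tau_k)$ is not empty.

\emph{Step 2: every $R(Y)$ has a $\overline{\Q}_p$-point.}
Since $p$ is odd, $\psi_2/\psi_k$ has a square root congruent to $1$. For $q\neq p$, twisting by it carries $Y_q$ to a component $Y'_q$ with determinant $\psi_2$ and the same special fibre. By (A) and Step 1, the special fibre of $Y_p$ is contained, as a set, in that of $X(2,\tau_2)$. Hence $\Spec R(Y)/\varpi$ is covered by the sets $\Spec R(Y')/\varpi$, where $Y'_p$ runs over the components of $X(2,\tau_2)$. By (B), each of these consists of the closed point only. So $R(Y)/\varpi$ is Artinian and $R(Y)$ is finite over $\cO$. As $\dim R(Y)\ge1$, it has a $\overline{\Q}_p$-point. Taking $\tau=\tau_k$ proves (i).

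\emph{Step 3: a non-crystalline component.}
Take $k\equiv a+2\pmod{p-1}$, so that $\varepsilon_k|_{I_p}=1$, and take $\tau$ trivial. At a central element $z$, the Brauer character of $\Sym^{k-2}$ is $k-1$ times the lift of $z^a$. At any other $p$-regular element it has the form $(x^{k-1}-y^{k-1})/(x-y)$ for roots of unity $x\neq y$, so it is bounded independently of $k$. For $\sigma\in W$ and a fixed representation $M$ of $\mathrm{PGL}_2(\F_p)$, the orthogonality relations therefore give
$$m_\sigma(M\otimes\Sym^{k-2})=c_\sigma\,(k-1)\dim M+O(1),$$
where $c_\sigma>0$ depends only on $\sigma$. The Steinberg representation has dimension $p>1$. So for large $k$, formula (A) shows that $X(k,1)\ne X^{\cris}(k,1)$.

Choose a component $Y_p$ of $X(k,1)$ not contained in $X^{\cris}(k,1)$. The points with non-zero monodromy are dense in $Y_p$. At these points the eigenvalues of the Frobenius $\varphi$ have ratio $p$, that is,
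$$p\,(\operatorname{tr}\varphi)^2=(p+1)^2\det\varphi .$$
Both sides are regular functions on $Y_p[1/p]$ by [Ki2, Theorem 2.5.5], so the equation holds on all of $Y_p[1/p]$. Now Step 2 gives (ii).
\end{proof}

\subsection{Road map of the proof}

Each of the following large representations will be linked to one on the next line. If the second mod $3$ representation is unramified at $7$, the chain stops there.

\begin{center}
\begin{tabular}{c|l|c}
characteristic & ramification away from the characteristic & section\\ \hline
$p$ & odd level & \\
$3$ & odd level & 4\\
$7$ & only at $3$, with determinant of order two on $I_3$ & 4\\
$3$ & at most at $7$, unipotent & 5\\
$7$ & at most at $3$, unipotent; Serre weight $4$ or $6$ & 6\\
$5$ & at most at $3$, unipotent & 6
\end{tabular}
\end{center}

The last representation in the chain is modular by Lemma \ref{base}.

\section{Killing ramification: the wild dihedral prime}

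\begin{lemma}\label{guard}
Suppose that a system has wild dihedral type at $g$, and let $\rb$ be one of its reductions in an odd characteristic $\ell\ne g$. Then $\rb$ is large. Every system that lifts a twist of $\rb$ by a power of $\omega$ again has wild dihedral type at $g$.
\end{lemma}

\begin{proof}
Being wild dihedral depends only on the restriction to $P_g$. On $P_g$, an $\ell$-adic representation agrees with its type and factors through a finite $g$-group. For such a group, reduction modulo $\ell$ is a bijection on isomorphism classes of representations, and it commutes with conjugation by $I_g$. So the property passes to reductions and to lifts. Finally $I_g\subset G_{\Q(\zeta_\ell)}$. Thus $\omega$ is trivial on $I_g$, and the irreducibility of $\rb|_{I_g}$ shows that $\rb$ is large.
\end{proof}

\begin{proposition}\label{killing}
Every large representation $\rb$ of odd level is linked to a large mod $7$ representation that is unramified outside $\{3,7\}$ and whose determinant has order two on $I_3$.
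\end{proposition}

\begin{proof}
Let $p$ be the characteristic of $\rb$. If $p\ne3$, apply Proposition \ref{lifts}(i) with $k=2$ and reduce the resulting system modulo $3$. The reduction has odd level, and it is large by Lemma \ref{guard}. So we may assume that $p=3$.

One of $\varepsilon_2|_{I_3}$ and $\varepsilon_3|_{I_3}$ is trivial and the other is $\tw$. Proposition \ref{lifts}(i), with the appropriate $k\in\{2,3\}$, lifts $\rb$ to a system with the following property:
\begin{quote}
$(*)$ it is unramified at $2$, and its type at $3$ is wild dihedral with determinant of order two.
\end{quote}

Suppose that a system satisfying $(*)$ ramifies at a prime $\ell\ge5$. Its reduction modulo $\ell$ is large by Lemma \ref{guard}. Twist it to Serre weight at most $\ell+1$ and take the minimal crystalline lift of Theorem \ref{KW}(a). The new system satisfies $(*)$, by Lemma \ref{guard} and minimality. It is unramified at $\ell$ and has no new ramified prime.

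After finitely many such steps we have a system that satisfies $(*)$ and ramifies only at $3$. Any of its reductions modulo $7$ is as required.
\end{proof}

\section{Reduction to the level $7$ case}

\begin{proposition}\label{seven}
Let $\rb$ be a large mod $7$ representation, unramified outside $\{3,7\}$, whose determinant has order two on $I_3$. Then $\rb$ is linked to a large mod $3$ representation that is unramified outside $\{3,7\}$ and has unipotent inertia at $7$.
\end{proposition}

\begin{proof}
Take the system given by Proposition \ref{lifts}(ii), and let $k$ be its weight. It is unramified outside $\{3,7\}$ and semistable at $7$. The character $\varepsilon_k$ is therefore unramified outside $3$, and it has order two on $I_3$. So it is the quadratic character of conductor $3$. Since $\varepsilon_k(-1)=-1$ and $\varepsilon_k\chi^{k-1}$ is odd, the weight $k$ is odd.

Let $\alpha$ and $7\alpha$ be the eigenvalues of an arithmetic Frobenius element in $r_7$. Their product is $\varepsilon_k(7)\,7^{k-1}=7^{k-1}$, so
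$$\alpha^2=7^{k-2}.$$
The polynomial $X^2-7^{k-2}$ is irreducible over $\Q$, because $k$ is odd. By Hensel's lemma it has a root in $\Z_3$ congruent to $-1$. Choose $\iota\colon\overline{\Q}\to\overline{\Q}_3$ sending $\alpha$ to this root.

The reduction $\rb_\iota$ is unramified outside $\{3,7\}$ and has unipotent inertia at $7$. Both of its Frobenius eigenvalues at $7$ equal $-1$. If it were reducible, it would be a sum of two mod $3$ characters unramified outside $3$. Such characters are powers of $\omega$, and so take the value $1$ at a Frobenius element at $7$. Hence $\rb_\iota$ is irreducible, and it is large by Lemma \ref{dihedral}(b).
\end{proof}

\section{Proof of the level $7$ case}

The following lemma shows that the last two reductions in the chain are large.

\begin{lemma}\label{ribet}
Let $p\in\{5,7\}$, and let $\rho$ be a $p$-adic member of a system that is unramified outside $\{3,p\}$ and semistable at $3$. Assume that $\rho|_{D_p}$ satisfies (a) or (b) of Theorem \ref{local}. Then $\rb$ is large.
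\end{lemma}

\begin{proof}
By Lemma \ref{dihedral}(b) it is enough to prove that $\rb$ is irreducible. Suppose that $\rb=\phi_1\oplus\phi_2$. Both characters are unramified outside $p$, so $\phi_1/\phi_2=\omega^j$. Here $j$ is odd because $\rho$ is odd. In particular $\phi_1\ne\phi_2$ on $D_p$.

By Theorem \ref{local}, $\rho$ has a $D_p$-stable line. Number the characters so that the action on this line reduces to $\phi_2|_{D_p}$. Since $\rho$ is irreducible, Ribet's lemma [Ri1, Proposition 2.1] gives a lattice whose reduction is a non-split extension with subrepresentation $\phi_1$ and quotient $\phi_2$. The stable line splits this extension over $D_p$. Writing $\F$ for the residue field, we obtain a non-zero class
$$c\in H^1\bigl(G_\Q,\F(\omega^j)\bigr)$$
that is unramified outside $\{3,p\}$ and vanishes on $D_p$.

Suppose that $\omega^j=\omega$. By Kummer theory, $c$ is a linear combination of the classes of $3$ and $p$. These are independent in $\Q_p^\times\otimes\F$, because $3^{p-1}\not\equiv1\pmod{p^2}$: indeed $3^4\equiv6\pmod{25}$ and $3^6\equiv43\pmod{49}$. So $c=0$, a contradiction.

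Suppose that $\omega^j\ne\omega$. The restriction of $c$ to $I_3$ is a Frobenius-equivariant homomorphism $\Z_p(1)\to\F(\omega^j)$. As $3$ is a primitive root modulo $5$ and modulo $7$, we have $3^j\not\equiv3\pmod p$, so this homomorphism is zero. The restriction of $c$ to $G_{\Q(\zeta_p)}$ is thus an everywhere unramified homomorphism to $\F$. It is non-zero, because $[\Q(\zeta_p):\Q]$ is prime to $p$. This is impossible, since $\Q(\zeta_5)$ and $\Q(\zeta_7)$ have class number one.
\end{proof}

\begin{proposition}\label{end}
Let $\rb$ be a large mod $3$ representation that is unramified outside $\{3,7\}$ and has unipotent inertia at $7$. Then $\rb$ is modular.
\end{proposition}

\begin{proof}
If $\rb$ is unramified at $7$, apply Lemma \ref{base}. Otherwise twist so that $k(\rb)\in\{2,4\}$, and apply Theorem \ref{KW}(c) with $q=7$. We obtain a system of weight $2$ that is unramified outside $\{3,7\}$ and semistable at $3$. Its type at $7$ is $\eta\oplus1$ with $\eta$ cubic.

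A $7$-adic member of this system has type $\tw^i\oplus1$ with $i\in\{2,4\}$. Its reduction is large by Lemma \ref{ribet}. By Theorem \ref{local}, a twist of this reduction has Serre weight $i+2$ or $8-i$, that is, $4$ or $6$. Theorem \ref{KW}(a) lifts this twist to a system of weight $4$ or $6$ that is unramified outside $3$ and semistable at $3$.

A $5$-adic member of the new system is crystalline of weight at most $6$. Its reduction is large by Lemma \ref{ribet} and modular by Lemma \ref{base}. It is linked to $\rb$, so $\rb$ is modular.
\end{proof}

We can now state the result, with the two consequences that accompany it in [Di3].

\begin{teo}\label{main}
Let $p$ be an odd prime, and let $\rb\colon G_\Q\to\GL_2(\overline{\F}_p)$ be continuous, odd and irreducible, with $N(\rb)$ odd. Then $\rb$ arises from a cuspidal eigenform of weight $k(\rb)$ on $\Gamma_1(N(\rb))$.

Consequently, abelian varieties of $\GL_2$-type over $\Q$ and rigid Calabi--Yau threefolds over $\Q$ are modular whenever they have good reduction at $2$.
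\end{teo}

\begin{proof}
If $\rb$ is not large, it is modular by Lemma \ref{dihedral}(a). If it is large, Propositions \ref{killing} and \ref{seven} link it to a representation that is modular by Proposition \ref{end}. For odd $p$, an irreducible modular representation arises in weight $k(\rb)$ and level $N(\rb)$, by the theorems on weight and level optimization ([Ed], [Ri3], [Dia]).

The two consequences are deduced from Serre's conjecture in [Ri2, Theorem 4.4] and [Se, \S4.8]. These deductions apply the conjecture only to reductions, in large characteristics, of the representations attached to the variety. When the variety has good reduction at $2$, these reductions have odd level.
\end{proof}

\section{Final remarks}

\subsection{If residually reducible theorems are allowed}

The wild dihedral prime also shortens the odd level case of [DP] if one keeps Pan's theorem. Run the proof of Proposition \ref{killing} with $5$ in place of $3$, using wild dihedral lifts of weight $2$ and ignoring determinants. This leads to a system ramified only at $5$. If its reduction modulo $5$ is reducible, the system is modular by [Pan, Theorem 1.0.2]. Otherwise Lemmas \ref{dihedral}(b) and \ref{base} apply. Thus Proposition \ref{lifts}(ii) and Sections 5 and 6 take the place of [SW] and [Pan].

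One could go further and admit lifting theorems with no condition on the residual image for every odd prime, combining [Pan] with the preprint [Zh]. The naive induction of [KW1] then needs no protection. This transfers the difficulty to those lifting theorems, and the proof above shows that they are not needed.

\subsection{On even levels}

The papers [KW2] and [DP] also treat even levels and $p=2$, using $2$-adic lifting theorems. We make no claim about those cases. Like the proof in [Di3], ours never passes through characteristic $2$.

\section{Bibliography}

\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

[BH] Bushnell, C., Henniart, G., {\it The local Langlands conjecture for $\GL(2)$}, Grundlehren Math. Wiss. {\bf 335}, Springer (2006)

[BLZ] Berger, L., Li, H., Zhu, H., {\it Construction of some families of $2$-dimensional crystalline representations}, Math. Ann. {\bf 329} (2004) 365--377

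[Dia] Diamond, F., {\it The refined conjecture of Serre}, in ``Elliptic curves, modular forms and Fermat's last theorem'', International Press (1995) 22--37

[Di1] Dieulefait, L., {\it Existence of families of Galois representations and new cases of the Fontaine--Mazur conjecture}, J. Reine Angew. Math. {\bf 577} (2004) 147--151

[Di2] Dieulefait, L., {\it The level $1$ case of Serre's conjecture revisited}, arXiv:0705.0457

[Di3] Dieulefait, L., {\it Remarks on Serre's modularity conjecture}, Manuscripta Math. {\bf 139} (2012) 71--89; arXiv:math/0603439

[DP] Dieulefait, L., Pacetti, A., {\it A simplified proof of Serre's conjecture}, RACSAM {\bf 117} (2023); numbering as in arXiv:2108.07577

[DS] Deligne, P., Serre, J-P., {\it Formes modulaires de poids $1$}, Ann. Sci. \'Ec. Norm. Sup. {\bf 7} (1974) 507--530

[Ed] Edixhoven, B., {\it The weight in Serre's conjectures on modular forms}, Invent. Math. {\bf 109} (1992) 563--594

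[EG] Emerton, M., Gee, T., {\it A geometric perspective on the Breuil--M\'ezard conjecture}, J. Inst. Math. Jussieu {\bf 13} (2014) 183--223

[EGPZ] Emerton, M., Gee, T., Pan, L., Zhu, X., {\it Prescribed lifts of $2$-dimensional representations}, arXiv:2606.25485

[Ge] Gee, T., {\it Automorphic lifts of prescribed types}, Math. Ann. {\bf 350} (2011) 107--144

[He] Henniart, G., {\it Sur l'unicit\'e des types pour $\GL_2$}, appendix to a paper of C. Breuil and A. M\'ezard, Duke Math. J. {\bf 115} (2002) 205--310

[HP] Hu, Y., Pa\v{s}k\=unas, V., {\it On crystabelline deformation rings of $\mathrm{Gal}(\overline{\Q}_p/\Q_p)$}, with an appendix by J. Shotton, Math. Ann. {\bf 373} (2019) 421--487

[HT] Hu, Y., Tan, F., {\it The Breuil--M\'ezard conjecture for non-scalar split residual representations}, Ann. Sci. \'Ec. Norm. Sup. {\bf 48} (2015) 1383--1421

[Kh] Khare, C., {\it Serre's modularity conjecture: the level one case}, Duke Math. J. {\bf 134} (2006) 557--589

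[Ki1] Kisin, M., {\it Modularity of $2$-dimensional Galois representations}, Current Developments in Mathematics (2005) 191--230

[Ki2] Kisin, M., {\it Potentially semi-stable deformation rings}, J. Amer. Math. Soc. {\bf 21} (2008) 513--546

[Ki3] Kisin, M., {\it The Fontaine--Mazur conjecture for $\GL_2$}, J. Amer. Math. Soc. {\bf 22} (2009) 641--690

[KW1] Khare, C., Wintenberger, J-P., {\it On Serre's conjecture for $2$-dimensional mod $p$ representations of $\mathrm{Gal}(\overline{\Q}/\Q)$}, Ann. of Math. {\bf 169} (2009) 229--253

[KW2] Khare, C., Wintenberger, J-P., {\it Serre's modularity conjecture (I)}, Invent. Math. {\bf 178} (2009) 485--504

[KW3] Khare, C., Wintenberger, J-P., {\it Serre's modularity conjecture (II)}, Invent. Math. {\bf 178} (2009) 505--586

[Pan] Pan, L., {\it The Fontaine--Mazur conjecture in the residually reducible case}, J. Amer. Math. Soc. {\bf 35} (2022) 1031--1169

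[Pas] Pa\v{s}k\=unas, V., {\it On the Breuil--M\'ezard conjecture}, Duke Math. J. {\bf 164} (2015) 297--359

[Ri1] Ribet, K., {\it A modular construction of unramified $p$-extensions of $\Q(\mu_p)$}, Invent. Math. {\bf 34} (1976) 151--162

[Ri2] Ribet, K., {\it Abelian varieties over $\Q$ and modular forms}, in ``Algebra and topology 1992 (Taej\u{o}n)'' (1992) 53--79

[Ri3] Ribet, K., {\it Report on mod $\ell$ representations of $\mathrm{Gal}(\overline{\Q}/\Q)$}, Proc. Sympos. Pure Math. {\bf 55}, Part 2 (1994) 639--676

[Sa] Savitt, D., {\it On a conjecture of Conrad, Diamond, and Taylor}, Duke Math. J. {\bf 128} (2005) 141--197

[Sc] Schoof, R., {\it Semistable abelian varieties with good reduction outside $15$}, Manuscripta Math. {\bf 139} (2012) 49--70

[Se] Serre, J-P., {\it Sur les repr\'esentations modulaires de degr\'e $2$ de $\mathrm{Gal}(\overline{\Q}/\Q)$}, Duke Math. J. {\bf 54} (1987) 179--230

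[Sk] Skinner, C., {\it A note on the $p$-adic Galois representations attached to Hilbert modular forms}, Doc. Math. {\bf 14} (2009) 241--258

[Sn] Snowden, A., {\it On two dimensional weight two odd representations of totally real fields}, arXiv:0905.4266

[SW] Skinner, C., Wiles, A., {\it Residually reducible representations and modular forms}, Publ. Math. IHES {\bf 89} (1999) 5--126

[Ta1] Taylor, R., {\it Remarks on a conjecture of Fontaine and Mazur}, J. Inst. Math. Jussieu {\bf 1} (2002) 125--143

[Ta2] Taylor, R., {\it On the meromorphic continuation of degree two $L$-functions}, Doc. Math., Extra Volume (2006) 729--779

[Tu] Tung, S.-N., {\it On the automorphy of $2$-dimensional potentially semistable deformations of $G_{\Q_p}$}, Algebra Number Theory {\bf 15} (2021) 2173--2194; numbering as in arXiv:1803.07451

[Zh] Zhang, X., {\it On the Fontaine--Mazur conjecture for $p=3$}, arXiv:2412.06812

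\endgroup

\end{document}
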